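\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RR}{\mathrm R}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
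\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setup}
\newtheorem{rec}[thm]{Recall}
\numberwithin{equation}{section}

\title{On Brauer Groups of Stacks and Their Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon\X\to X$ be a good moduli space, for instance the coarse space of a tame stack. We show that the stalks of $\RR^i\pi_*\Gm$ are the groups $\HH^i(BG,\Gm)$, where $G$ is the stabilizer of the closed point of the fiber. This holds exactly for $i=1,2$, and up to a $\Q$-vector space for $i\ge3$. That vector space is zero if $\X$ is tame or regular. After inverting the residue characteristic, the same is true for wild stacks and for all reductive GIT quotients. Examples show that neither qualification can be removed. In particular, Achenjang's `locally Brauerless' condition is necessary as well as sufficient for the vanishing of $\RR^2\pi_*\Gm$ on a tame stack.
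\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

The Brauer group of an algebraic stack reflects both its moduli space and its stabilizers. Following the computation by Antieau and Meier \cite{AM} for the moduli stack of elliptic curves, this interplay has been studied for stacky curves \cite{Ach,Bis} and for classifying stacks \cite{Shi,Lop}. A basic tool is the Leray spectral sequence of the map $\pi\colon\X\to X$ to the moduli space. To use it one must know the sheaves $\RR^i\pi_*\Gm$.

Building on Meier's work \cite{Mei} on Deligne--Mumford stacks, Achenjang \cite[Theorem A]{Ach} proved that $\RR^2\pi_*\Gm=0$ when $\X$ is tame and \emph{locally Brauerless}. The latter means that $\HH^3(\pi_0G,\Z)=0$ for every geometric stabilizer $G$. The goal of this paper is to replace this vanishing theorem by a formula. The formula applies in every degree, to stabilizers of any dimension, and over any base.

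We call a finite type morphism $\pi\colon\X\to X$ from an algebraic stack to an algebraic space a \emph{GIT moduli map} if, \'etale-locally on $X$, it has the form
\[[\Spec A/\GL_n]\longrightarrow\Spec A^{\GL_n}.\]
We call it \emph{good} if $\pi_*$ is exact on quasi-coherent sheaves. Coarse space maps, tame or wild, are GIT moduli maps. So are good moduli spaces of finite presentation with affine diagonal, and reductive GIT quotients in any characteristic (Example \ref{ex:GIT}).

Let $\bar x\colon\Spec\Omega\to X$ be a point with $\Omega$ algebraically closed. The fiber over $\bar x$ has a unique closed point, whose stabilizer we denote by $G_{\bar x}$. Restriction gives maps
\[r^i\colon(\RR^i\pi_*\Gm)_{\bar x}\longrightarrow\HH^i(BG_{\bar x},\Gm).\]

\begin{thma}\label{A}
Let $\pi\colon\X\to X$ be a good GIT moduli map.
\begin{enumerate}
\item The maps $r^1$ and $r^2$ are isomorphisms.
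\item For $i\ge3$, the map $r^i$ is surjective and its kernel is a $\Q$-vector space. This kernel is zero if $\X$ has finite inertia or is regular.
\item If $\operatorname{char}\Omega=p>0$, then $p$ acts invertibly on $(\RR^i\pi_*\Gm)_{\bar x}$ for all $i\ge2$.
\end{enumerate}
\end{thma}
\begin{proof}
See Theorem \ref{thm:main} for (1) and (2), and Theorem \ref{thm:p} for (3).
\end{proof}

For tame stacks the answer is entirely explicit.

\begin{thma}\label{B}
Let $\X$ be a tame stack in the sense of \cite{AOV}, with coarse space $c\colon\X\to X$. For every $i\ge1$, the formation of $\RR^ic_*\Gm$ commutes with arbitrary base change on $X$. For every $i\ge2$,
\[(\RR^ic_*\Gm)_{\bar x}\cong\HH^i(\pi_0G_{\bar x},\Omega^\times)\cong\HH^{i+1}(\pi_0G_{\bar x},\Z).\]
In particular, $\RR^2c_*\Gm=0$ if and only if $\X$ is locally Brauerless.
\end{thma}
\begin{proof}
See Corollaries \ref{cor:bc} and \ref{cor:tame}.
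\end{proof}

Linear reductivity of the stabilizers matters only at the residue characteristic.

\begin{thma}\label{C}
Let $\pi$ be any GIT moduli map, and suppose $\operatorname{char}\Omega=p>0$. Then parts (1) and (2) of Theorem \ref{A} hold for the maps $r^i\otimes\Z[1/p]$.
\end{thma}
\begin{proof}
This is also contained in Theorem \ref{thm:main}.
\end{proof}

One would like $r^i$ to be an isomorphism in all cases. This is false, and both qualifications above are needed.

\begin{thma}\label{D}
\hfill
\begin{enumerate}
\item Let $G\subset\GL_n$ be a subgroup scheme over an algebraically closed field of characteristic $p$, with $\GL_n/G$ affine. Suppose $G$ is not linearly reductive. For each $i\ge1$ there is a GIT moduli map with $G_{\bar x}=G$ for which $\ker r^i$ has an element of order $p$. If $G$ is finite, one can take $\X$ smooth.
\item There is a normal surface singularity $X$ over $\C$ such that $r^3$ is not injective for $\X=B\Gm\times X$.
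\end{enumerate}
\end{thma}
\begin{proof}
See Propositions \ref{prop:wild} and \ref{prop:cusp}.
\end{proof}

\begin{rem}
We do not compute the $p$-primary part in the wild case, nor the $\Q$-vector spaces of Theorem \ref{A}(2). Theorem \ref{D} shows that these depend on more than the stabilizer.
\end{rem}

\subsubsection*{\bf Earlier work}
For tame Deligne--Mumford stacks, the stalk formula of Theorem \ref{B} is known \cite{ACV,Mei}; see \cite[Section 2]{Bis} for all degrees. For general tame stacks, \cite[Section 4]{Ach} exhibits the stalk in degree $2$ as a quotient of the Schur multiplier of $\pi_0G_{\bar x}$.

For noetherian good moduli spaces, an argument of Mathur, recorded in \cite[Section 5]{Shi}, shows that a class in $\HH^2(\X,\Gm)$ which is trivial on the geometric fibers is trivial \'etale-locally on $X$. That argument and the deformation theory of Alper--Hall--Rydh \cite{AHR} are the closest precedents for Theorem \ref{A}(1). Kinjo \cite{Kin} proved base change along good moduli spaces for constructible sheaves of $\Q$-vector spaces over $\C$. We know of no earlier form of Theorem \ref{A}(2) outside the Deligne--Mumford case, or of Theorem \ref{C} for stabilizers of positive dimension.

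\begin{rem}
Our proofs are independent of \cite{Ach}. There, connected stabilizers are handled by comparing the cohomology of $[\Gm\xrightarrow{p^n}\Gm]$ with that of the closed fiber. We avoid this step, because such a comparison is not a formal consequence of proper base change when $p$ is not invertible. Already for a strictly local ring $R$ with residue field $k$, the groups $R^\times/p$ and $k^\times/p$ can differ.
\end{rem}

\subsubsection*{\bf Paper organization}
Section \ref{s:background} reduces the problem to stacks over a strictly local ring. In Section \ref{s:bundles} we use vector bundles to compute the Picard group of such a stack and to show that its $\HH^2(-,\Gm)$ is torsion. Section \ref{s:etale} proves a vanishing result in \'etale cohomology, which controls the primes other than $p$. Section \ref{s:p} treats the prime $p$ by factoring Frobenius. These pieces are assembled in Section \ref{s:main}. Section \ref{s:examples} contains applications and the counterexamples.

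\subsection{Conventions}
\begin{itemize}
\item Stacks carry the lisse-\'etale topology and algebraic spaces the \'etale topology.
\item Geometric points have algebraically closed residue fields.
\item The cohomology of $[U/\GL_n]$ is computed on its nerve $U\times\GL_n^\bullet$. It therefore commutes with filtered colimits of rings with $\GL_n$-action. Every such ring is a filtered union of invariant subrings of finite type over $\Z$.
\item A sheaf on a $\Gm$-gerbe has \emph{weight $w$} if the band acts by $t\mapsto t^w$. Sheaves of weight $0$ are identified with sheaves on the base.
\end{itemize}

\section{\bf Background \& preliminaries}\label{s:background}

\subsection{GIT moduli maps}

\begin{rec}\label{rec}
Let $\X=[\Spec A/\GL_n]$ and $R=A^{\GL_n}$.
\begin{enumerate}
\item[(a)] The map $\X\to\Spec R$ is an adequate moduli space \cite{Alp}. It is surjective and universally closed, and its formation commutes with flat base change. Each fiber and each geometric fiber has a unique closed point.
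\item[(b)] If $A$ is of finite type over $\Z$, so is $R$ \cite{Ses}.
\item[(c)] If $\X'\to\X$ is finite, then $\Gamma(\X',\cO)$ is integral over $R$. Indeed, by (a) its spectrum is universally closed over $\Spec R$.
\item[(d)] Every quasi-coherent sheaf of finite type on $\X$ is a quotient of a vector bundle.
\item[(e)] If $\X\to\Spec R$ is good, then quasi-coherent sheaves on $\X$ have no higher cohomology. Stacks affine over $\X$ are then good, and the formation of $R$ commutes with every base change.
\end{enumerate}
\end{rec}

\begin{ex}\label{ex:GIT}
The following are GIT moduli maps.
\begin{enumerate}
\item The coarse space map of a stack with finite inertia, locally of finite presentation over a scheme. \'Etale-locally on the coarse space, there is a finite locally free cover $f\colon Z\to\X$ of constant degree with $Z$ affine \cite{Con}. Stabilizers act faithfully on $f_*\cO_Z$, so its frame bundle is an algebraic space. This space has a finite locally free cover by an affine scheme, so it is affine. The map is good exactly when $\X$ is tame.
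\item A good moduli space of finite presentation with affine diagonal, by \cite[Theorem 13.1]{AHR}.
\item The map $[W^{ss}/H]\to W^{ss}/\!\!/H$ for a reductive group $H\subset\GL_n$ over a field, since $\GL_n/H$ is affine \cite{Ric}.
\end{enumerate}
Conversely, a GIT moduli map whose source has finite inertia is its coarse space map \cite[Section 8]{Alp}.
\end{ex}

The stalk $(\RR^i\pi_*\Gm)_{\bar x}$ is the cohomology of $\X\times_X\Spec\cO^{\sh}_{X,\bar x}$. This leads to the following setting.

\begin{set}\label{set:local}
A \emph{local stack} is a stack $\X=[\Spec A/\GL_n]$ such that $R=A^{\GL_n}$ is strictly henselian local and $A$ is of finite type over $R$. Let $k$ be the residue field of $R$, let $p\ge0$ be its characteristic, and fix an algebraically closed field $\Omega\supset k$. Put
\[\Lambda=\Z\ \text{ if $\X$ is good},\qquad\Lambda=\Z[1/p]\ \text{ otherwise}.\]
If $p=0$, then $A$ is a $\Q$-algebra and $\X$ is good.

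The stack $\X$ has a unique closed point. The corresponding reduced closed substack $\cG$ is a gerbe over a finite extension $k'$ of $k$, and $k'=k$ in the good case. Gerbes are smooth and $k'$ is separably closed, so $\cG=BG$ for a subgroup scheme $G\subset\GL_{n,k'}$. We have $G_{\bar x}=G_\Omega$. Both $\cG$ and $BG_\Omega$ are local stacks, and they are good if $\X$ is.
\end{set}

\subsection{Two torsion criteria}

\begin{lemma}\label{lem:regular}
If $U$ is a regular noetherian scheme with $\GL_n$-action, then $\HH^i([U/\GL_n],\Gm)$ is torsion for $i\ge2$. In particular, this holds for $BG_\Omega=[(\GL_n/G_\Omega)/\GL_n]$.
\end{lemma}
\begin{proof}
Consider the spectral sequence with $E_1^{ab}=\HH^b(U\times\GL_n^a,\Gm)$. The rows $b\ge2$ are torsion by \cite[Proposition 1.4]{Gro}. A cosimplicial abelian group has no cohomology in degree $a$ if its $a$th term is generated by the images of the cofaces $d^1,\dots,d^a$.

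For $a\ge1$, the map $d^a$ forgets the last factor $\GL_n$, and it is surjective on Picard groups. So $E_2^{a1}=0$ for $a\ge1$. On each connected component of $U$, the units of $U\times\GL_n^a$ are generated by those of $U$ and by $\det g_1,\dots,\det g_a$. For $a\ge2$, the image of $d^a$ contains all of these generators but the last, and the image of $d^{a-1}$ contains $\det(g_{a-1}g_a)$. So $E_2^{a0}=0$ for $a\ge2$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\X$ is a local stack with finite inertia, then $\HH^i(\X,\Gm)$ is torsion for $i\ge1$.
\end{lemma}
\begin{proof}
Choose a finite locally free cover $Z\to\X$ with $Z$ affine, as in Example \ref{ex:GIT}(1). Since $Z$ is integral over the strictly henselian ring $R$, it has no higher \'etale cohomology. The norm map then shows that $\HH^i(\X,\Gm)$ is killed by the degree of the cover.
\end{proof}

\section{\bf Picard and Brauer groups of local stacks}\label{s:bundles}

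In this section $\X$ is a local stack. The first lemma substitutes for the exactness of $\Gamma(\X,-)$. It is the Steinberg module argument from the theory of geometric reductivity, which goes back to Haboush; compare \cite{FvdK}.

\begin{lemma}\label{lem:lift}
Let $M\to M''$ be a surjection of quasi-coherent sheaves on $\X$, and let $\varphi\in\Gamma(\X,M'')$. There is a vector bundle $P$, whose rank is a unit in $\Lambda$, such that $\varphi\otimes\mathrm{id}_P$ lifts to a section of $M\otimes\sEnd(P)$. In the good case one can take $P=\cO$.
\end{lemma}
\begin{proof}
The good case is clear, so assume $p>0$ and work over $\Z_{(p)}$. Let $N$ be the kernel, viewed as a $\GL_n$-module. The obstruction to lifting $\varphi$ lies in $\HH^1(\GL_n,N)$. It comes from $\HH^1(\GL_n,N_0)$ for some submodule $N_0$ which is finitely generated over $\Z_{(p)}$.

Put $\lambda=(p^r-1)(n-1,\dots,1,0)$. The induced module $\nabla(\lambda)$ and the Weyl module $\Delta(\lambda)$ are both isomorphic to the Steinberg module $\mathrm{St}$, which is free of rank $p^{rn(n-1)/2}$ \cite[II.3.18]{Jan}. Choose $r$ so that $\lambda+\mu$ is dominant for every weight $\mu$ of $N_0$. By the tensor identity and Kempf vanishing, $N_0\otimes\nabla(\lambda)$ has a finite filtration with quotients $N_\mu\otimes\nabla(\lambda+\mu)$. Here $N_\mu$ is the $\mu$-weight space, with trivial action. For every dominant $\nu$ we have $\Ext^1(\Delta(\lambda),N_\mu\otimes\nabla(\nu))=0$ \cite[II.4.13 and II.B]{Jan}. Hence $\HH^1(\GL_n,N_0\otimes\End\mathrm{St})=0$. Take $P$ to be the bundle associated with $\mathrm{St}$.
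\end{proof}

\begin{lemma}\label{lem:idem}
Let $a$ be an endomorphism of a finitely presented quasi-coherent sheaf on $\X$, or of such a sheaf of weight $1$ on a $\Gm$-gerbe over $\X$. There is an idempotent $e\in aR[a]$ which has the same image as $a$ under every $R$-algebra map $R[a]\to k$ sending $a$ to $0$ or $1$.
\end{lemma}
\begin{proof}
By Cayley--Hamilton, $\cO[a]$ is a finite $\cO_\X$-algebra. So $R[a]$ is finite over $R$ by Recall \ref{rec}(c), and is therefore a product of local rings. Let $e$ be the sum of the identity elements of those factors in which $a$ is a unit.
\end{proof}

For good stacks, the next proposition is part of the deformation theory in \cite{AHR}.

\begin{prop}\label{prop:bundles}
In each statement below, $P$ denotes some vector bundle on $\X$ whose rank is a unit in $\Lambda$, and $P=\cO$ in the good case.
\begin{enumerate}
\item If $V_0$ is a vector bundle on $\cG$, then $V_0\otimes P|_\cG$ extends to $\X$.
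\item If $V,V'$ are vector bundles on $\X$ with $V|_\cG\cong V'|_\cG$, then $V\otimes P\cong V'\otimes P$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose a vector bundle $W$ on $\X$ and a surjection $W|_\cG\to V_0$. Apply Lemma \ref{lem:lift} to $\mathcal Hom(V_0,W|_\cG)\to\sEnd(V_0)$ and the identity. After tensoring $W$ and $V_0$ with some $P$, we may thus assume that $V_0$ is the image of an idempotent $\bar e$ of $W|_\cG$. After tensoring once more, $\bar e$ lifts to an endomorphism $a$ of $W$. The idempotent $e$ of Lemma \ref{lem:idem} also lifts $\bar e$, so $eW$ extends $V_0$.

(2) After tensoring with some $P$, the given isomorphism lifts to a map on $\X$. This map is an isomorphism, because it is one at the only closed point.
\end{proof}

\begin{cor}\label{cor:pic}
The maps $\Pic\X\to\Pic\cG\to\Pic BG_\Omega$ become isomorphisms after tensoring with $\Lambda$.
\end{cor}
\begin{proof}
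For the first map, take determinants in Proposition \ref{prop:bundles}.

The second map is the inclusion of the character group of $G$ in that of $G_\Omega$. A character $\chi$ of $G_\Omega$ lies in $C\otimes\Omega$ for some finite-dimensional subcoalgebra $C\subset\cO(G)$, and so defines a $k'$-algebra map $C^*\to\Omega$. The image is a finite, hence purely inseparable, extension $k''$ of $k'$. Thus $\chi$ is defined over $k'$ if $p=0$, and some $\chi^{p^r}$ is if $p>0$. In the good case $G_\Omega$ is linearly reductive, so $C^*\otimes\Omega$ is semisimple. Its quotient $k''\otimes_{k'}\Omega$ is then reduced, which forces $k''=k'$.
\end{proof}

The first step of the next proof is due to Heinloth and Schr\"oer \cite{HS}.

\begin{prop}\label{prop:H2}
The group $\HH^2(\X,\Gm)$ is torsion.
\end{prop}
\begin{proof}
Let $\Y\to\X$ be a $\Gm$-gerbe. We first construct finitely presented sheaves $\cP,\cQ$ on $\Y$, of weights $1$ and $-1$, with a surjective pairing $\cQ\otimes\cP\to\cO$. Such data can be pulled back, so for this step we may assume that $A$ is of finite type over $\Z$. Choose a smooth cover $U\to\X$, with $U$ affine, such that $\Y_U$ carries a line bundle $L$ of weight $1$. The map $h\colon\Y_U\to\Y$ is affine, so $h^*h_*L\to L$ is surjective. Choose a coherent subsheaf $\cP\subset h_*L$ such that $h^*\cP\to L$ is still surjective. This surjection splits locally, so $\cQ=\cP^\vee$ works.

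Now return to the local stack. Coherent sheaves on $\Y_\cG$ are vector bundles. Let $\bar\cP\ne0$ be the quotient of $\cP|_{\Y_\cG}$ by the kernel of the pairing. Then $\cP\otimes\cQ\to\sEnd(\bar\cP)$ is a surjection of sheaves on $\X$. Apply Lemma \ref{lem:lift} to the identity of $\bar\cP$, and replace $(\cP,\cQ)$ by $(\cP\otimes P,\cQ\otimes P^\vee)$. We obtain a section of $\cP\otimes\cQ$, and hence an endomorphism $a$ of $\cP$, which induces the identity on $\bar\cP$. Locally, $a$ factors through a finite free module.

The idempotent $e\in aR[a]$ of Lemma \ref{lem:idem} has both of these properties too. So $e\cP$ is a nonzero vector bundle of weight $1$. If $d$ is its rank, then its determinant is a line bundle of weight $d$, and therefore $d[\Y]=0$.
\end{proof}

\section{\bf A vanishing result in \'etale cohomology}\label{s:etale}

\begin{set}
Let $\pi\colon\X=[\Spec A/\GL_n]\to X=\Spec A^{\GL_n}$, with $A$ arbitrary. Let $\cZ\subset\X$ be closed, let $u$ be the inclusion of its complement, and let $m$ be an integer invertible on this complement. Put $F=u_!\mu_m$. We also write $F$ for any of its pullbacks.
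\end{set}

\begin{prop}\label{prop:etale}
The stalks of $\RR\pi_*F$ vanish at every point of $\pi(\cZ)$.
\end{prop}

It is important for Section \ref{s:p} that $m$ need not be invertible along $\cZ$. The idea of approximating $\pi$ by proper maps, using framings, is that of Davison--Meinhardt \cite{DM} and Kinjo \cite{Kin}. We add a flag in order to rule out strictly semistable points.

\begin{lemma}\label{lem:depth}
Let $S$ be affine of finite type over $\Z$, and let $M$ be a torsion \'etale sheaf on $S$. Let $q\colon V\to S$ be smooth of finite type, and let $Z\subset V$ be closed, of codimension at least $c$ in every fiber. Then $\HH^j_Z(V,q^*M)=0$ for $j<c$.
\end{lemma}
\begin{proof}
We induct on $j$, for all $M$ at once, and may assume that $M$ is constructible. By \cite[IX.2.14]{SGA4} and de Jong's alterations \cite{dJ}, $M$ embeds in a finite sum of sheaves $f_*(\Z/d)$, with $f\colon S'\to S$ proper and $S'$ regular. The inductive hypothesis, applied to the cokernel, reduces us to $M=f_*(\Z/d)$. Applied to the sheaves $\RR^bf_*(\Z/d)$ with $b\ge1$, it shows that $\HH^j_Z(V,q^*M)$ injects into
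\[\HH^j_Z(V,q^*\RR f_*(\Z/d))=\HH^j_{Z'}(V',\Z/d).\]
Here primes denote base change to $S'$, and the equality is proper base change.

The local rings of $V'$ at points of $Z'$ are regular of dimension at least $c$. By \v Cesnavi\v cius--Scholze \cite[Theorem 1.1.2]{CS}, the local cohomology of a complete intersection local ring, with coefficients in a commutative finite flat group, vanishes below its dimension. The coniveau spectral sequence now gives $\HH^j_{Z'}(V',\Z/d)=0$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Proposition \ref{prop:etale} holds at $x$ if $A$ is of finite type over $\Z$ and $\cZ$ contains all of $\pi^{-1}(x)$.
\end{lemma}
\begin{proof}
Fix a degree $i$ and an integer $N\ge n+i$. Let $E$ be the tautological bundle of rank $n$ on $\X$. Let $\cV=[\Spec A'/\GL_n]$ be the total space of $E^{\oplus N}$, and put $X'=\Spec(A')^{\GL_n}$. Let $\cV^\circ\subset\cV$ be the open substack where the $N$ tautological sections generate $E$. Let $\cF\to\cV$ be the bundle of full flags in $E$, and let $\cF^\circ$ be the preimage of $\cV^\circ$.

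\emph{Step 1: there is an open substack $\cF^\circ\subset\cF^{ss}\subset\cF$ which is proper over $X'$.}
Let $Q_j$ be the universal quotient of $E$ of rank $j$. For $a\in\Z_{>0}^n$, put $L=\bigotimes_{j=1}^n(\det Q_j)^{a_j}$. We have $\cF=[W/\GL_n]$, where $W$ is the product of $\Spec A'$ with the flag scheme, and $L$ is ample on $W$. Let $\cF^{ss}$ be the semistable locus for $L$. Wedge products of the tautological sections generate each $\det Q_j$ over $\cF^\circ$, so $\cF^\circ\subset\cF^{ss}$. By Recall \ref{rec}(a,b), $\cF^{ss}$ has an adequate moduli space which is projective over $X'$.

Let $T$ be the diagonal torus, and let $\chi_a$ be the character by which it acts on $L$ at the standard flag. The map $a\mapsto\chi_a$ extends to an isomorphism of $\Z^n$ with the character lattice. Fix finitely many $T$-homogeneous generators of $A'$. Choose $a$ so that $\chi_a$ lies in no proper $\Q$-subspace spanned by weights of these generators.

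We claim that $\cF^{ss}$ then has finite stabilizers. If not, a closed orbit in some affine semistable chart, over an algebraically closed field, has a stabilizer of positive dimension. The orbit is affine, so the reduced identity component of the stabilizer is reductive \cite{Ric} and contains a nontrivial torus. After a translation, the flag is the standard one and this torus lies in $T$. Let $\Xi$ be the set of weights of the generators that do not vanish at our point. The $T$-stabilizer of the point is the common kernel of $\Xi$, so $\Xi$ spans a proper subspace. By semistability, a power of $\chi_a$ is trivial on this kernel. Hence $\chi_a\in\Q\Xi$, a contradiction.

A stack with quasi-finite separated diagonal that has an adequate moduli space has finite inertia, and that space is its coarse space \cite[Theorem 8.3.2]{Alp}. So $\cF^{ss}$ is proper over $X'$, with finite diagonal.

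\emph{Step 2: the vanishing.}
The zero section gives a section $z$ of $X'\to X$. A superscript $\sh$ will denote base change to the strict localization of $X$ at $\bar x$ in the case of $\X$, and to that of $X'$ at $z(\bar x)$ for the other stacks. Consider
\[\HH^i(\X^{\sh},F)\to\HH^i(\cV^{\sh},F)\to\HH^i(\cV^{\circ,\sh},F)\to\HH^i(\cF^{\circ,\sh},F).\]
All three maps are injective.
\begin{itemize}
\item The first is split by the zero section.
\item The complement of $\cV^\circ$ has codimension $N-n+1>i$ in the fibers over $\X$. For the second map, apply Lemma \ref{lem:depth} to each term of the nerve over an affine \'etale neighborhood of $z(\bar x)$, and pass to the limit.
\item The third is split by proper base change and the projective bundle formula over the complement of $\cZ$.
\end{itemize}
The composite factors through $\HH^i(\cF^{ss,\sh},F)$, and we claim that this group is zero. The sheaf $F$ vanishes on the fiber of $\cF^{ss}$ over $z(x)$, because that fiber maps into $\pi^{-1}(x)$. There is a finite surjection from a scheme to $\cF^{ss}$ \cite[Theorem 2.7]{EHKV}, and all terms of its \v Cech nerve are schemes proper over $X'$. Proper base change and cohomological descent prove the claim. So $\HH^i(\X^{\sh},F)=0$.
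\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:etale}]
Write $A$ as a filtered union of invariant subrings $A_\lambda$ of finite type over $\Z$. Let $\cZ_\lambda$ be the union of $V(m)$ and the closure of the image of $\cZ$. Then $F$ is the colimit of the corresponding sheaves $F_\lambda$. So we may assume that $A$ is of finite type over $\Z$.

Let $x\in\pi(\cZ)$ and take an element of the stalk at $\bar x$. After replacing $X$ by an affine \'etale neighborhood, it is the germ of some $\alpha\in\HH^i(\X,F)$. We deform to the normal cone. Let $I$ be the ideal of $\cZ$, put $\tilde A=A[t,It^{-1}]\subset A[t^{\pm1}]$, and let $\tilde\pi\colon\tilde\X\to\tilde X$ be the associated map. Over $t\ne0$ it is $\X\times\Gm\to X\times\Gm$. Since $I\subset t\tilde A$, the locus $t=0$ maps into $\cZ$. By Lemma \ref{lem:fiber}, the section of $\RR^i\tilde\pi_*F$ defined by $\alpha$ vanishes on an open neighborhood of the locus $t=0$ in $\tilde X$.

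The surjection $\tilde A\to(A/I)[t]$ embeds $\cZ\times\mathbb A^1$ in $\tilde\X$. A point of $\cZ(\Omega)$ above $\bar x$ therefore gives a line $\gamma\colon\mathbb A^1_\Omega\to\tilde X$, with $\gamma(t)=(\bar x,t)$ for $t\neq0$. The germ of $\alpha$ vanishes at $\gamma(0)$, and hence at all but finitely many points of the line. So it vanishes at $(\bar x,c)$ for some nonzero $c$ in the infinite residue field of $\cO^{\sh}_{X,\bar x}$. Lift $c$ to a unit of that ring. This gives a map $\Spec\cO^{\sh}_{X,\bar x}\to X\times\Gm$ over $X$, along which $\alpha$ pulls back to its germ at $\bar x$. That germ is therefore zero.
\end{proof}

\begin{cor}\label{cor:ell}
If $\X$ is a local stack and $\ell\ne p$ is prime, then $\RR\Gamma(\X,\mu_\ell)\xrightarrow{\sim}\RR\Gamma(BG_\Omega,\mu_\ell)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:etale} with $\cZ=\cG$. Then use the invariance of \'etale cohomology under the extension $\Omega/k'$ of separably closed fields.
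\end{proof}

\section{\bf The $p$-primary part}\label{s:p}

\begin{thm}\label{thm:p}
Let $\X$ be a good local stack with $p>0$. Then $p$ acts invertibly on $\HH^i(\X,\Gm)$ for all $i\ge2$.
\end{thm}

\subsection{Reductions}

\begin{lemma}\label{lem:nil}
Let $\X=[\Spec A/\GL_n]$ be good, and let $I$ be an invariant nil ideal. Then $\HH^i(\X,\Gm)\xrightarrow{\sim}\HH^i(V(I),\Gm)$ for $i\ge1$.
\end{lemma}
\begin{proof}
By a limit argument, we may assume that $I$ is finitely generated, and then that $I^2=0$. In this case $1+I\cong I$ is quasi-coherent, so it has no higher cohomology.
\end{proof}

The next lemma is a case of the results on deforming sections in \cite{AHR}. We include a proof.

\begin{lemma}\label{lem:section}
Let $\X$ be a good local stack, and let $f\colon\X'\to\X$ be smooth and affine. Every section $s$ of $f$ over $\cG$ extends to $\X$.
\end{lemma}
\begin{proof}
Let $J$ be the ideal of $s(\cG)$ in $\X'$. The conormal bundle $N_0$ of $s(\cG)$ in $\X'_\cG$ is a quotient of $J$. Extend $N_0$ to a vector bundle $N$ on $\X$ by Proposition \ref{prop:bundles}, and lift $N\to N_0$ to a map $N\to f_*J$. By the Jacobian criterion, the zero locus of $f^*N\to J$ is \'etale over $\X$ on a quasi-compact open neighborhood $\mathcal U$ of $s(\cG)$.

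By Zariski's main theorem \cite[16.5]{LMB}, $\mathcal U$ is open in a stack $\overline{\mathcal U}$ which is finite over $\X$. The ring $\Gamma(\overline{\mathcal U},\cO)$ is integral over $R$ and has finitely many maximal ideals, so it is a product of local rings. Hence $s(\cG)$ is the only closed point of an open and closed substack $\mathcal W\subset\overline{\mathcal U}$. Necessarily $\mathcal W\subset\mathcal U$, so $\mathcal W\to\X$ is finite \'etale. Its degree is $1$, because $\mathcal W_\cG$ is connected and has a section.
\end{proof}

\begin{lemma}\label{lem:torus}
It suffices to prove Theorem \ref{thm:p} when $\X=[\Spec A/T]$ with $T=\Gm^n$.
\end{lemma}
\begin{proof}
The group $G$ is linearly reductive over a separably closed field of characteristic $p$. By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, $G^0$ is diagonalizable and $Q=G/G^0$ is constant of order prime to $p$.

Embed $Q$ in some $\GL_d$ over $\Z$. By Proposition \ref{prop:bundles}, the composite $\cG\to BQ\to B\GL_d$ extends to $\X$. Apply Lemma \ref{lem:section} to the smooth affine map $\X\times_{B\GL_d}BQ\to\X$. We obtain a $Q$-torsor $\X_1\to\X$ which extends $BG^0\to BG$. The stack $\X_1$ is good and local, with closed point $BG^0$. By the norm map, $\HH^i(\X,\Gm)\otimes\Z_{(p)}$ is a direct summand of $\HH^i(\X_1,\Gm)\otimes\Z_{(p)}$.

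The tautological bundle is a sum of line bundles on $BG^0$. By Proposition \ref{prop:bundles}, the same is true on $\X_1$. So the affine map $\X_1\to B\GL_n$ factors through $BT$, and the map $\X_1\to BT$ is again affine.
\end{proof}

\subsection{Characteristic $p$}
Call a $\Z^n$-graded $\mathbb F_p$-algebra $A$ \emph{admissible} if $A_0$ is strictly henselian local. No finiteness is assumed. Write $h^i(A)=\HH^i([\Spec A/T],\Gm)$. The next proof uses a graded form of the classical logarithmic derivative sequence of Jacobson and Cartier.

\begin{lemma}\label{lem:root}
Let $A$ be admissible, let $d\in\Z^n$ and $a\in A_{pd}$, and put $B=A[x]/(x^p-a)$ with $\deg x=d$. Then $B$ is admissible, and $h^i(A)\xrightarrow{\sim}h^i(B)$ for $i\ge2$.
\end{lemma}
\begin{proof}
The $p$th power of every element of $B_0$ lies in $A_0$, so $B$ is admissible. Let $f\colon[\Spec B/T]\to[\Spec A/T]$ be the induced finite map, and put $\partial=d/dx$. We claim that there is an exact sequence
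\begin{equation}\label{eq:cartier}
0\to\Gm\to f_*\Gm\xrightarrow{\ d\log\ }B\,dx\xrightarrow{\ \psi\ }A\,(dx)^p\to0,\qquad\psi(g\,dx)=(g^p+\partial^{p-1}g)(dx)^p.
\end{equation}
The last two terms are the quasi-coherent sheaves given by these free graded modules, where $\deg dx=d$. The formulas are unchanged if $x$ is rescaled by a unit of the base, so they define maps of sheaves on the stack.

We check exactness over a strictly henselian local ring $S$. Put $S'=S[x]/(x^p-a)$, which is local. The kernel of $\partial$ on $S'$ is $S$. Jacobson's formula gives
\[(\partial+g)^p=g^p+\partial^{p-1}g\]
as operators on $S'$. If $g=\partial v/v$, then $\partial+g=v^{-1}\partial v$ as operators, so $\psi(g\,dx)=0$. Conversely, if $\psi(g\,dx)=0$, then $\nabla=\partial-g$ satisfies $\nabla^p=0$. Since $[\nabla,x]=1$, the $(p-1)$-fold commutator of $\nabla^{p-1}$ with $x$ is $\pm(p-1)!$, which is a unit. Applying this commutator to $1$ shows that some $v=\nabla^{p-1}(x^j)$ is a unit. Then $\nabla v=0$, that is, $g=\partial v/v$.

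Finally, for $b,\lambda\in S$ we have
\[\psi(\lambda bx^{p-1}dx)=\bigl((ab)^{p-1}\lambda^p-\lambda\bigr)\,b\,(dx)^p.\]
The equation $(ab)^{p-1}\lambda^p-\lambda=1$ is \'etale and has a root in the residue field, so it has a root in $S$. This proves \eqref{eq:cartier}.

The same calculation shows that $\psi$ is surjective on global sections. Indeed, for $b\in A_{-pd}$ we have $ab\in A_0$, and we can solve for $\lambda\in A_0$. Quasi-coherent sheaves have no higher cohomology here, so neither does $\ker\psi=f_*\Gm/\Gm$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:charp}
If $A$ is admissible, then $p$ acts invertibly on $h^i(A)$ for $i\ge2$.
\end{prop}
\begin{proof}
Let $A^{[p]}$ be the ring $A$ with all degrees multiplied by $p$. Frobenius is a graded map $\phi\colon A^{[p]}\to A$. The absolute Frobenius of $[\Spec A/T]$ factors as
\[[\Spec A/T]\xrightarrow{\ \phi\ }[\Spec A^{[p]}/T]\xrightarrow{\ g\ }[\Spec A/T],\]
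where $g$ is the base change of $p\colon BT\to BT$. It acts on $\Gm$-cohomology as multiplication by $p$. So it suffices to show that $\phi$ and $g$ induce isomorphisms in degrees $i\ge2$.

\emph{The map $\phi$.} Let $B$ be obtained from $A^{[p]}$ by adjoining, for every homogeneous $a\in A$, a variable $x_a$ with $x_a^p=a$. By Lemma \ref{lem:root} and a limit argument, $h^i(A^{[p]})\cong h^i(B)$. Extend $\phi$ to a graded surjection $B\to A$ by $x_a\mapsto a$. For $b\in B$, the element $b^p$ lies in $A^{[p]}$ and is equal to the image of $b$ in $A$; it is enough to check this on generators. So the kernel of $B\to A$ is nil, and Lemma \ref{lem:nil} applies.

\emph{The map $g$.} Multiplying one coordinate of the grading at a time, we factor $g$ into $n$ maps $g'\colon\Y'\to\Y$. Each is the gerbe of $p$th roots of a line bundle, over the stack attached to an admissible ring. The stalks of $\RR^jg'_*\Gm$ are the groups $\HH^j(B\mu_{p,S},\Gm)$, for strictly henselian $\mathbb F_p$-algebras $S$. These vanish for $j\ge2$. To see this, apply Lemma \ref{lem:root} to $S[y^{\pm1}]$ with $\deg y=p$ and $a=y$, so that the map $f$ is $\Spec S\to B\mu_{p,S}$.

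Moreover, $g'_*\Gm=\Gm$ and $\RR^1g'_*\Gm=\Z/p$. The latter is generated by the tautological root, so $\Pic\Y'\to\HH^0(\Y,\Z/p)$ is surjective. By Artin--Schreier theory, $\HH^j(\Y,\Z/p)=0$ for $j\ge1$. The Leray spectral sequence now gives $\HH^i(\Y,\Gm)\cong\HH^i(\Y',\Gm)$ for $i\ge2$.
\end{proof}

\subsection{Mixed characteristic}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Lemmas \ref{lem:torus} and \ref{lem:nil}, we may assume that $\X=[\Spec A/T]$ is reduced. Put $\X_2=V(p^2)$. The theorem holds for $\X_2$ by Lemma \ref{lem:nil} and Proposition \ref{prop:charp}.

Let $\cK$ be the kernel of the surjection $\mathbb G_{m,\X}\to\mathbb G_{m,\X_2}$, and let $u\colon\X[1/p]\to\X$ be the inclusion. We claim that the sequence
\[0\to u_!\mu_p\to\cK\xrightarrow{\ p\ }\cK\xrightarrow{\ v\mapsto v-1\ }p^2\cO/p^3\cO\to0\]
is exact. Where $p$ is invertible, it is the Kummer sequence. At any other point, the stalk of $\cK$ is $1+p^2S$, with $S$ reduced, strictly henselian and of residue characteristic $p$. We have
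\[(1+p^2y)^p=1+p^3\bigl(y+p\,\theta(y)\bigr)\quad\text{for some }\theta\in y^2\Z[y].\]
By Hensel's lemma, the image of the $p$th power map is $1+p^3S$. If $(1+p^2y)^p=1$, then $p^3y=0$. This gives $(py)^3=0$, and so $py=0$. The claim follows.

By Proposition \ref{prop:etale}, $\RR\Gamma(\X,u_!\mu_p)=0$. The last term of the sequence is quasi-coherent, so it has no higher cohomology. Hence $p$ acts invertibly on $\HH^i(\X,\cK)$ for $i\ge2$. By Corollary \ref{cor:pic}, the map $\Pic\X\to\Pic\X_2$ is an isomorphism. So we have an exact sequence
\[0\to\HH^2(\X,\cK)\to\HH^2(\X,\Gm)\to\HH^2(\X_2,\Gm)\to\HH^3(\X,\cK)\to\cdots,\]
and the five lemma finishes the proof.
\end{proof}

\section{\bf The stalks of $\RR^i\pi_*\Gm$}\label{s:main}

\begin{thm}\label{thm:main}
Let $\pi\colon\X\to X$ be a GIT moduli map and $\bar x$ a geometric point of $X$. Let $\Lambda$ be the ring attached in Setup \ref{set:local} to the base change of $\X$ to $\cO^{\sh}_{X,\bar x}$. Then $r^i\otimes\Lambda$ is an isomorphism for $i=1,2$. For $i\ge3$ it is surjective, and its kernel is a $\Q$-vector space. This kernel is zero if $\X$ has finite inertia or is regular.
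\end{thm}
\begin{proof}
Let $\X^{\sh}$ be that base change. The case $i=1$ is Corollary \ref{cor:pic}. Let $K$ be the fiber of
\[\RR\Gamma(\X^{\sh},\Gm)\otimes\Lambda\longrightarrow\RR\Gamma(BG_{\bar x},\Gm)\otimes\Lambda.\]
By the case $i=1$, there is a long exact sequence
\[0\to\HH^2(K)\to\HH^2(\X^{\sh},\Gm)\otimes\Lambda\to\HH^2(BG_{\bar x},\Gm)\otimes\Lambda\to\HH^3(K)\to\cdots.\]
Every prime $\ell\ne p$ acts invertibly on $K$, by Corollary \ref{cor:ell} and the Kummer sequence. If $p>0$, then $p$ acts invertibly on the terms of the long exact sequence that come from $\X^{\sh}$ and $BG_{\bar x}$. This is trivial if $\Lambda=\Z[1/p]$, and it is Theorem \ref{thm:p} in the good case. Therefore $\HH^i(K)$ is a $\Q$-vector space for every $i\ge2$.

By Lemma \ref{lem:regular}, $\HH^i(BG_{\bar x},\Gm)$ is torsion for $i\ge2$. So the connecting maps vanish, and $r^i\otimes\Lambda$ is surjective with kernel $\HH^i(K)$. This kernel is zero whenever $\HH^i(\X^{\sh},\Gm)$ is torsion. That holds for $i=2$ by Proposition \ref{prop:H2}. It holds for all $i\ge2$ if $\X$ has finite inertia, by Lemma \ref{lem:finite}. It also holds for all $i\ge2$ if $\X$ is regular, by Lemma \ref{lem:regular} applied over \'etale neighborhoods of $\bar x$.
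\end{proof}

\begin{cor}\label{cor:bc}
If $\pi$ is good, then $\RR^1\pi_*\Gm$, $\RR^2\pi_*\Gm$ and the torsion subsheaves of $\RR^i\pi_*\Gm$ for $i\ge3$ commute with arbitrary base change on $X$. If $\X$ is tame, so does $\RR^i\pi_*\Gm$ for every $i\ge1$.
\end{cor}
\begin{proof}
A base change of $\pi$ is a good GIT moduli map with the same geometric fibers. By Theorem \ref{thm:main}, each stalk in question maps isomorphically onto $\HH^i(BG_{\bar x},\Gm)$.
\end{proof}

\begin{cor}\label{cor:tame}
If $\X$ is tame and $i\ge2$, then $(\RR^i\pi_*\Gm)_{\bar x}\cong\HH^i(\pi_0G_{\bar x},\Omega^\times)\cong\HH^{i+1}(\pi_0G_{\bar x},\Z)$.
\end{cor}
\begin{proof}
Write $G=G_{\bar x}$ and $Q=\pi_0G$. The stalk is $\HH^i(BG,\Gm)$. By Lemma \ref{lem:finite} and Theorem \ref{thm:p}, this group and $\HH^{i-1}(BG,\Gm)$ are torsion, and the former has no $p$-torsion. The Kummer sequence therefore identifies the stalk with $\bigoplus_{\ell\ne p}\HH^i(BG,\mu_{\ell^\infty})$. The map of nerves $G^\bullet\to Q^\bullet$ is a universal homeomorphism in each degree, so this sum is $\bigoplus_{\ell\ne p}\HH^i(Q,\mu_{\ell^\infty}(\Omega))$. Since $p\nmid\#Q$, it is isomorphic both to $\HH^i(Q,\Omega^\times)$ and to $\HH^i(Q,\Q/\Z)=\HH^{i+1}(Q,\Z)$.
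\end{proof}

\begin{defn}
An affine group scheme $G$ of finite type over an algebraically closed field is \emph{Brauerless} if $\HH^2(BG,\Gm)=0$.
\end{defn}

By Corollary \ref{cor:tame}, this agrees with the definition in \cite{Ach} for finite linearly reductive groups. The exact sequence of \cite[Theorem A]{Ach} now extends to all good moduli spaces.

\begin{cor}\label{cor:seq}
Let $\pi$ be good. Let $\HH^2(\X,\Gm)_0$ be the group of classes whose restriction to every $BG_{\bar x}$ is zero. There is an exact sequence
\begin{multline*}
0\to\Pic X\to\Pic\X\to\HH^0(X,\RR^1\pi_*\Gm)\to\HH^2(X,\Gm)\\
\to\HH^2(\X,\Gm)_0\to\HH^1(X,\RR^1\pi_*\Gm)\to\HH^3(X,\Gm).
\end{multline*}
Moreover, $\RR^2\pi_*\Gm=0$ if and only if every $G_{\bar x}$ is Brauerless.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, $\HH^2(\X,\Gm)_0$ is the kernel of the edge map to $\HH^0(X,\RR^2\pi_*\Gm)$. The sequence is thus the low degree sequence of the Leray spectral sequence. The last assertion is immediate from the same theorem.
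\end{proof}

\section{\bf Examples}\label{s:examples}

\subsection{Applications}

\begin{ex}[Semistable sheaves]
A product $G$ of general linear groups is Brauerless. This follows from the spectral sequence in the proof of Lemma \ref{lem:regular}, since $\Pic G=0$ and the units of $G^a$ are generated by scalars and determinants. Now let $\X$ be a moduli stack of semistable sheaves on a projective variety, or of semistable quiver representations. Its closed points have stabilizers of this form. So $\RR^2\pi_*\Gm=0$ in characteristic $0$, however singular $\X$ may be. In characteristic $p$, this sheaf is $p$-primary torsion.
\end{ex}

\begin{ex}[Stacky curves]
Let $\X$ be tame and of finite type over an algebraically closed field $k$, with one-dimensional separated coarse space $X$. Suppose $\X\to X$ is an isomorphism over a dense open subset. Then $\HH^i(X,\Gm)=0$ for $i\ge2$, and the higher direct images of $\Gm$ have finite support. Hence
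\[\HH^i(\X,\Gm)\cong\bigoplus_{x\in X(k)}\HH^i(\pi_0G_x,k^\times)\qquad(i\ge2).\]
Bishop \cite{Bis} proved this for Deligne--Mumford stacks. Here the stabilizers may be non-reduced.
\end{ex}

\subsection{Wild stabilizers}

\begin{prop}\label{prop:wild}
Theorem \ref{D}(1) holds.
\end{prop}
\begin{proof}
Let $k$ be the ground field. In characteristic $p$, an affine group scheme of finite type and finite cohomological dimension is linearly reductive \cite[Theorem 1.2]{HR}. By dimension shifting, there is therefore a finite-dimensional representation $M$ with $\HH^i(G,M)\ne0$. Put $U=\Spec(k\oplus M)$, where $M^2=0$. Since $\GL_n/G$ is affine, $[U/G]$ is a local stack. On it $\Gm$ splits, giving
\[\HH^i([U/G],\Gm)=\HH^i(BG,\Gm)\oplus\HH^i(G,M).\]
Any nonzero $\alpha\in\HH^i(G,M)$ lies in $\ker r^i$ and has order $p$.

Now suppose that $G$ is finite. Define smooth affine commutative groups with $G$-action by $Q_0=\Gm$ and
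\[0\to Q_j\to\underline{\mathrm{Map}}(G,Q_j)\to Q_{j+1}\to0.\]
The middle term is the pushforward of $Q_j$ along the finite map $\Spec k\to BG$. Since $U$ is strictly local, this term has no higher cohomology on $[U/G]$. So the iterated connecting map
\[\delta\colon\HH^0([U/G],Q_i)\to\HH^i([U/G],\Gm)\]
is surjective. Write $\alpha=\delta(\varphi)$ for an equivariant map $\varphi\colon U\to Q_i$. The stack $\X=[Q_i/G]$ is smooth, and $\beta=\delta(\mathrm{id})\in\HH^i(\X,\Gm)$ satisfies $\varphi^*\beta=\alpha$.

The closed point of $U$ maps to a point fixed by $G$. Let $\bar x$ be its image in the coarse space. The map $[U/G]\to\X$ factors through the strict localization at $\bar x$. So the germ of $\beta$ at $\bar x$ is nonzero and lies in $\ker r^i$. By Theorem \ref{C}, its order is a power of $p$.
\end{proof}

\begin{cor}
Let $G$ be a finite group scheme over an algebraically closed field. The stalk $(\RR^2\pi_*\Gm)_{\bar x}$ vanishes for every smooth stack with finite inertia and $G_{\bar x}=G$ if and only if $G$ is linearly reductive and Brauerless.
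\end{cor}
\begin{proof}
Necessity follows from Proposition \ref{prop:wild} and the example $\X=BG$. For sufficiency, $\X$ is tame near $\bar x$ by \cite[Proposition 3.6]{AOV}, so Theorem \ref{B} applies.
\end{proof}

\subsection{A class of infinite order in degree three}

\begin{prop}\label{prop:cusp}
Let $X$ be the strict localization at the origin of the complex surface $xyz+x^4+y^4+z^4=0$, and let $\X=B\Gm\times X$. Then $\HH^3(\X,\Gm)$ is not torsion. In particular, $r^3$ is not injective.
\end{prop}
\begin{proof}
Let $Y\to X$ be the blow-up of the closed point. Its exceptional divisor is the triangle $E=\{xyz=0\}\subset\mathbb P^2$. In a standard chart $Y$ has the equation $y'z'+x(1+y'^4+z'^4)=0$, so $Y$ is regular. The hypersurface $X$ thus has an isolated singularity, and is normal.

Let $f\colon\Y=B\Gm\times Y\to\X$ be the induced map. Then $f_*\Gm=\Gm$. By Lemma \ref{lem:regular} and the Leray spectral sequence, the differential
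\[\HH^1(\X,\RR^1f_*\Gm)\longrightarrow\HH^3(\X,\Gm)\]
has torsion kernel. We will show that $\RR^1f_*\Gm$ is the pushforward, from the closed point $B\mathbb G_{m,\C}$, of the sheaf represented by $\Pic_{E/\C}\cong\Gm\times\Z^3$. The source of the differential then contains $\Pic B\mathbb G_{m,\C}=\Z$, which proves the proposition.

Both sheaves vanish away from the closed point. So let $S$ be a strict local ring of a smooth $X$-scheme at a point above the origin, and let $\bar S$ be its quotient by the maximal ideal of $X$. We must show that $\Pic Y_S\to\Pic E_{\bar S}$ is bijective.

For injectivity, note that $\cO(-E)|_E=\cO_E(1)$ and that $\HH^1(E,\cO_E(j))=0$ for $j\ge1$. So a trivialization of a line bundle on $E_{\bar S}$ lifts to every thickening. By the theorem on formal functions, it lifts to a section on $Y_S$. This section vanishes nowhere, because $Y_S$ is proper over the local ring $S$.

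For surjectivity, twist by a power of $\cO(-E)$. We may then assume that the given line bundle comes from an effective Cartier divisor which is finite over $\bar S$. This divisor is a disjoint union of local schemes. At the closed point $w$ of each, lift a local equation to $g\in\cO_{Y_S,w}$. Since $S$ is henselian, $\cO_{Y_S,w}/(g)$ is finite over $S$. It therefore defines an effective Cartier divisor on $Y_S$ which lifts the given piece.
\end{proof}

\end{document}
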